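\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\V}{\mathbb V}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsct}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title{The dimension of the variety of limit canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esteves and Medeiros showed that the limit canonical systems on a stable
curve of genus $g$, with two components meeting at $\delta$ general points,
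form a variety of dimension $\delta-1$ provided $g\geq\delta$. We prove the
same formula, under the same inequality, for a general stable curve with any
number of components whose dual graph has no cut vertex. For every stable
curve with $g\geq\delta$, general or not, we prove that the dimension is at
least $\delta-b$, where $b$ is the number of blocks of the dual graph. The
inequality $g\geq\delta$ is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{subsct}
\emph{Goal.}
When smooth curves degenerate to a reducible stable curve $C$, the limit of
their Weierstrass points usually depends on the degeneration. The possible
limits are governed by the variety $\V$ of limit canonical systems of $C$,
introduced by Esteves and Medeiros. In \cite[1.3, Problem~2]{EM} they ask
for the dimension of $\V$, and they find it when $C$ has two components
meeting at general points. Here we address the question for any number of
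components.

As a sample, take any loopless graph with $\delta\geq1$ edges that is
connected and has no cut vertex. Place a general curve of positive genus at
each vertex, and glue at general points according to the edges.
Theorem~\ref{main} says that the limit Weierstrass divisors on the resulting
curve form a family of dimension exactly $\delta-1$.
\end{subsct}

\begin{subsct}
\emph{Some history.}
Eisenbud and Harris \cite{EH} treated curves of compact type. Esteves
\cite{E} expressed the limit Weierstrass divisor on a nodal curve in terms of
one linear system on each component. For two components meeting at $\delta$
general points, Coppens and Gatto \cite{CG} found limit Weierstrass divisors
through $\delta-1$ prescribed points. Esteves and Medeiros described $\V$
completely in that case. They proved that it has pure dimension $\delta-1$
unless both components are rational \cite[Thm.~10.6]{EM}. The latter proviso
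is equivalent to $g\geq\delta$.

Esteves and Salehyan \cite{ES} computed limits of Weierstrass points along
general directions when any two components meet, and do so at general points.
For arbitrary dual graphs and general nodes, Amini, Esteves and Garcez
describe limits of spaces of differentials by means of level functions and
residue conditions, and construct a projective parameter space for them; see
\cite{AEG2} and the summary in \cite[\S1.1]{AEG1}. We know of no earlier
determination of $\dim\V$ for arbitrary graphs without cut vertices.
\end{subsct}

\begin{subsct}
\emph{Results.}
Let $C$ be a stable curve of genus $g$ whose dual graph has $\delta$ edges and
$b$ blocks; see~\ref{notation}. Assume that no block has more than $g$ edges.
This is so if $g\geq\delta$, and in particular if at most one component of $C$
has genus zero. Theorem~\ref{main} asserts that
\[
\dim\V\geq\delta-b,
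\]
with no hypothesis on the position of the nodes, and that
\[
\dim\V=\delta-1\quad\text{if $b=1$ and $C$ is general.}
\]
The same holds for the family of limit Weierstrass divisors. The number
$\delta-b$ is the dimension of Main\`o's space of enriched structures on $C$
\cite{M}. The upper bound for $b=1$ is a dimension count; the work lies in the
lower bound.

One might hope that $\V$ has pure dimension $\delta-b$ for every general
curve other than a union of two rational curves. Section~\ref{misc} shows
that this fails in three ways.
\begin{enumerate}
\item The lower bound can fail for $g=\delta-1$, also with three components.
\item The variety $\V$ is not of pure dimension for a ring of four general
curves of the same positive genus.
\item For $b>1$, a general curve satisfying our assumption can have
$\dim\V>\delta-b$.
\end{enumerate}
The last example has rational components. We do not decide whether
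$\dim\V=\delta-b$ for general curves with $b>1$ and no rational components.
\end{subsct}

\begin{subsct}
\emph{An overview.}
Section~\ref{lcs} recalls the definitions and proves the upper bound.
Section~\ref{flows} attaches to each vertex of the dual graph a minimum cost
flow problem, which depends on lengths assigned to the edges. It takes the
place of the numerical data of \cite[Lemma~3.1]{EM}. In Section~\ref{degen}
we show that the costs compute the relative orders of vanishing of certain
Pl\"ucker coordinates. Independent ties among costs then give independent
functions on $\V$.

Sections~\ref{numerical} and~\ref{maxrank} produce lengths with the largest
possible number of independent ties. We apply Brouwer's theorem on a sparse
spanning subgraph, and then restore the other edges one by one, gaining one
tie each time. Certain cycles need a separate argument. The theorem is proved
in Section~\ref{variety}.

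Several ideas are borrowed. The level-by-level argument of
Proposition~\ref{generic} uses the global residue condition of \cite{BCGGM},
and is in the spirit of \cite{AEG1,AEG2}. The duality for flows is standard
\cite{EG,Mu}. Shortening one edge until a new tie appears is a device from the
proof of \cite[Thm.~10.6]{EM}. The map to which we apply Brouwer's theorem
records the weights of the nodes in the limit Weierstrass divisor, for which
see \cite{E,AGR}. Its target was suggested by the equidistribution of tropical
Weierstrass points \cite{R}.
\end{subsct}

\begin{subsct}\label{notation}
\emph{Notation.}
We work over $\CC$. The \emph{dual graph} $G$ of a stable curve $C$ has a
vertex $v$ for each irreducible component $C_v$, with the arithmetic genus
$g_v$ of $C_v$ as its \emph{weight}. It has an edge for each node lying on two
components, so it has no loops. Let $\Upsilon$ be its set of vertices, $\Delta$
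its set of edges, $\Delta_v$ the set of edges at $v$, and $\delta:=|\Delta|$.
A \emph{block} is a maximal connected subgraph having at least one edge and no
cut vertex of its own. The curves with smooth components and weighted dual
graph $G$ form an irreducible stratum $M_G\subseteq\overline M_g$. We call $C$
\emph{general} if it lies in a suitable dense open subset of $M_G$.

For a graph $H$, let $|H|$ be its number of edges, $b_1(H)$ its first Betti
number, $H[S]$ the subgraph induced on a set $S$ of vertices, and $\R^H$ the
space of functions on its edges. For $x\in\R^H$ and a subgraph or set of edges
$A$, let $x(A)$ be the sum of $x$ over the edges of $A$. Finally, put
\[
\gamma(S):=\sum_{v\in S}g_v+b_1(G[S])\qquad(S\subseteq\Upsilon).
\]
Thus $\gamma(\Upsilon)=g$. Comparing cycle spaces, we see that $\gamma$ is
nondecreasing and supermodular:
$\gamma(S\cup S')+\gamma(S\cap S')\geq\gamma(S)+\gamma(S')$.
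\end{subsct}

\section{Limit canonical systems and Weierstrass divisors}\label{lcs}

\begin{subsct}
\emph{Aspects.}
A \emph{smoothing} of $C$ is a flat projective family over $\CC[[s]]$ with
special fiber $C$ and smooth generic fiber. At the node $e\in\Delta$ it has an
equation $zz'=t_e$, and we call $\ell_e:=\ord_s t_e$ the \emph{length} of $e$.

Take the regular differentials on the generic fiber that have no pole along
$C_v$, and restrict them to $C_v$. The resulting $g$-dimensional space of
rational differentials is the \emph{aspect} of the smoothing at $v$. Its poles
at the nodes in $\Delta_v$ have order at most $2g-1$. (On a regular semistable
model, intersect the divisor of a differential with the union of the
components along which it has a pole.) So the aspects give a point in a fixed
product of Grassmannians. Let $\V=\V(C)$ be the closure of the set of these
points.
\end{subsct}

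\begin{lemma}\label{upper}
The limit Weierstrass divisors on $C$ form a projective set of dimension
$\dim\V(C)$. This dimension is upper semicontinuous on $\overline M_g$. It is
at most $\delta-1$ if $C$ is general and $\delta\geq1$.
\end{lemma}

\begin{proof}
By \cite[Thm.~2.8 and Rmk.~2.9]{EM}, the limit Weierstrass divisor is the sum
of the ramification divisors of the aspects, viewed in fixed invertible
sheaves, and of a cycle independent of the smoothing. The Wronskian defines a
morphism from each Grassmannian to a projective space. It is linear in the
Pl\"ucker coordinates, and hence finite. So $\V$ maps with finite fibers onto
the closure of the set of limit Weierstrass divisors.

Over a connected \'etale chart of the moduli stack, consider the relative
symmetric product of degree $g^3-g$ of the universal curve. In it take the
closure of the Weierstrass divisors of the smooth fibers. This closure is
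irreducible of dimension $3g-3$ and proper over the chart. Each of its points
is the center of an arc generically lying over smooth curves. So its fibers
are the sets of limit Weierstrass divisors, which proves the first two
assertions. Its part over $M_G$ has dimension at most $3g-4$, whereas
$\dim M_G=3g-3-\delta$. This proves the third.
\end{proof}

\section{Flows}\label{flows}

\begin{subsct}
\emph{Costs and potentials.}
Let $H\subseteq G$ be a connected spanning subgraph. A \emph{flow on $H$}
assigns an integer $\xi_e$ to each oriented edge of $G$; it changes sign with
the orientation and vanishes outside $H$. Let $\out_\xi(S)$ be the net flow
leaving $S\subseteq\Upsilon$. Call $\xi$ \emph{admissible for the sink $v$} if
\[
\out_\xi(S)\geq\gamma(S)\quad\text{for all }S\subseteq\Upsilon-v,
\]
and call such an $S$ \emph{tight} if equality holds. Here $\gamma$ is always
computed in $G$. Admissible flows exist: send enough from every vertex to $v$
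along a spanning tree.

Let $q\colon\R\to\R$ be the even convex function, linear between consecutive
integers, with $q(k)=k(k+1)/2$ for integers $k\geq0$. Its subdifferentials are
$\partial q(0)=[-1,1]$ and $\partial q(\pm k)=\pm[k,k+1]$ for $k>0$. Given
$\ell\in\R_{\geq0}^H$, the \emph{cost} of $\xi$ is $\sum_e\ell_eq(\xi_e)$. An
admissible flow of least cost is \emph{optimal}.

For $h\colon\Upsilon\to\R_{\geq0}$ and an edge $e$ from $u$ to $u'$, put
$dh_e:=h(u)-h(u')$. Then
\begin{equation}\label{coarea}
\sum_e\xi_e\,dh_e=\int_0^\infty\out_\xi(\{h>\lambda\})\,d\lambda.
\end{equation}
Call $h$ a \emph{potential} of an admissible flow $\xi$ if $h(v)=0$, the sets
$\{h>\lambda\}$ are tight for all $\lambda\geq0$, and
$dh_e\in\ell_e\,\partial q(\xi_e)$ for every edge of $H$. Note that then, on an
edge of positive length, a nonzero flow runs strictly downhill.
\end{subsct}

\begin{lemma}\label{duality}
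An admissible flow is optimal if and only if it has a potential, and all
optimal flows for a given sink have the same potentials. If all lengths are
positive, the following three statements hold as well.
\begin{enumerate}
\item If $\xi$ is optimal for $v$, then $|\xi_e|\leq g$ for all $e$, the flow
into $v$ is nonnegative on each edge of $\Delta_v$, and $\Upsilon-v$ is tight.
\item For $\ell$ outside finitely many hyperplanes the optimal flow for $v$ is
unique. If it is unique, it has a rational potential $h$, positive off $v$,
with each $dh_e$ interior to $\ell_e\,\partial q(\xi_e)$.
\item If $h^u$ and $h^{u'}$ are potentials for the sinks $u$ and $u'$, then
every sink has a potential $h$ with
$|h(u)-h(u')|\leq\max(h^u(u'),h^{u'}(u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\geq0$ put
\[
D(h):=\int_0^\infty\gamma(\{h>\lambda\})\,d\lambda
-\sum_{e\in H}\sup_{k\in\Z}\big(k\,dh_e-\ell_eq(k)\big).
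\]
If $h(v)=0$ and $\xi$ is admissible for $v$, then \eqref{coarea} shows that
$D(h)$ is at most the cost of $\xi$, with equality exactly when $h$ is a
potential of $\xi$.

Since $\gamma$ is integral and supermodular, the theorem of Edmonds and Giles
\cite{EG} says that the real admissible flows in a box with integer corners
form a polytope with integer vertices. The cost is affine on each unit box. So
an optimal flow $\xi$ is also optimal among real flows. Hence the box
$Q:=\prod_e\ell_e\,\partial q(\xi_e)$ meets the cone $K$ spanned by the $d1_S$
for $S$ tight. By supermodularity, unions and intersections of tight sets are
tight. So a nonnegative combination $h$ of these $1_S$ with $dh\in Q$ is a
potential. This proves the first assertion, and shows that the potentials for
$v$ are the maximizers of $D$ on $\{h\geq0,\ h(v)=0\}$.

Assume now that $\ell>0$. An edge with nonzero flow leaves some set
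$\{h>\lambda\}$. That set is tight and no flow enters it, so $|\xi_e|\leq g$.
No flow leaves a vertex where $h=0$. So
$\out_\xi(\Upsilon-v)\leq\out_\xi(\{h>0\})=\gamma(\{h>0\})\leq\gamma(\Upsilon-v)$.
Statement~1 follows.

Two distinct optimal flows have distinct vectors $(q(\xi_e))_e$, since
otherwise their average would be cheaper. With Statement~1, this gives
uniqueness off finitely many hyperplanes. A unique optimal flow is also unique
among real flows, by integrality. Then $0$ lies in the interior of $Q-K$, which
is $\operatorname{int}(Q)-K$. So we may take $dh$ interior to $Q$. Now perturb
the coefficients of the $1_S$ to rational numbers, and add a small multiple of
$1_{\Upsilon-v}$. This proves Statement~2.

For Statement~3, let $h$ be a potential for $v$, say with $h(u')\geq h(u)$, and
put $k:=h^u+h(u)$. Supermodularity of $\gamma$ and convexity of the terms
indexed by the edges give
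\[
D(\min(h,k))+D(\max(h,k))\geq D(h)+D(k).
\]
Adding a constant $c\geq0$ to a function raises $D$ by $gc$. Since
$\max(h,k)-h(u)$ is nonnegative and vanishes at $u$, we get
$D(\max(h,k))\leq D(k)$. So $\min(h,k)$ is a potential for $v$, and it has the
required property.
\end{proof}

\begin{definition}
A \emph{label} at $v$ is a vector $\alpha\in\Z_{\geq0}^{\Delta_v}$ with sum
$\gamma(\Upsilon-v)$ that is the vector of flows into $v$ of a flow on $G$
admissible for $v$. Let $\Phi^H_{v,\alpha}(\ell)$ be the least cost of an
admissible flow on $H$ with label $\alpha$, or $\infty$ if there is none. When
finite, it is a minimum of finitely many linear forms. Put
$\Phi^H_v:=\min_\alpha\Phi^H_{v,\alpha}$. By Lemma~\ref{duality} and
continuity, $\Phi^H_v(\ell)$ is the cost of an optimal flow for each
$\ell\geq0$. Call $\alpha$ \emph{optimal at $\ell$} if
$\Phi^H_{v,\alpha}(\ell)=\Phi^H_v(\ell)$. We omit $H$ when $H=G$.

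Cut $\R_{>0}^H$ by finitely many hyperplanes into open \emph{chambers} on which
all the finite $\Phi^H_{v,\alpha}$ are linear. We say that $\ell\in\R_{>0}^H$
has \emph{rank at least $r$} if it lies in the closure of a chamber on which
the differences
\[
\Phi^H_{v,\alpha}-\Phi^H_{v,\alpha'}\qquad
(v\in\Upsilon,\ \alpha\text{ and }\alpha'\text{ optimal at }\ell)
\]
include $r$ independent linear forms.
\end{definition}

\begin{lemma}\label{blocks}
For each block $B$ of $G$, give each vertex $u$ of $B$ the weight $\gamma(S)$,
where $S$ is the connected component of $u$ after the edges of $B$ are deleted
from $G$. Then $B$ has total genus $g$. The labels at $v$ are the tuples
$\alpha=(\alpha_B)_{B\ni v}$ of labels for the weighted blocks, and
$\Phi_{v,\alpha}-\Phi_v$ is the sum of the corresponding functions of these
blocks.
\end{lemma}

\begin{proof}
By induction it is enough to split $G=G_1\cup G_2$ at a cut vertex $c$, with
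$v\in G_1$. Let $\Upsilon_i$ be the vertex set of $G_i$. Give $c$ the weight
$\gamma(\Upsilon_2)$ in $G_1$ and $\gamma(\Upsilon_1)$ in $G_2$. A flow
admissible for $v$ restricts to a flow on $G_1$ admissible for $v$ and a flow
on $G_2$ admissible for $c$.

Conversely, take two such flows, with $\Upsilon_2-c$ tight for the second. Let
$S\subseteq\Upsilon-v$ and $S_i:=S\cap\Upsilon_i$. If $c\notin S$, the
inequalities for $S_1$ and $S_2$ add up to that for $S$. If $c\in S$, then
\[
\out(S)\geq\big(\gamma(S_1)-g_c+\gamma(\Upsilon_2)\big)
+\big(\gamma(S_2-c)-\gamma(\Upsilon_2-c)\big)
\geq\gamma(S_1)-g_c+\gamma(S_2)=\gamma(S)
\]
by supermodularity. So, in obvious notation,
$\Phi_{v,\alpha}=\Phi^1_{v,\alpha}+\Phi^2_c$ if $c\neq v$, and
$\Phi_{v,\alpha}=\Phi^1_{v,\alpha_1}+\Phi^2_{v,\alpha_2}$ if $c=v$.
\end{proof}

\begin{lemma}\label{compare}
Let $\ell\in\R_{\geq0}^H$. Let $U$ be the vertex set of a connected component
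of the subgraph formed by the edges of length zero. Put $W:=\Upsilon-U$, and
let $W_1,\dots,W_c$ be the connected components of $G[W]$. For each $v\in U$
let $\xi^v$ be optimal for $v$. Then:
\begin{enumerate}
\item $\xi^v$ vanishes on the edges of positive length with both ends in $U$;
\item $\xi^v$ is nonnegative on each edge from $W$ to $U$, and carries a total
of $\gamma(W_i)$ out of $W_i$;
\item $|\xi^v_e-\xi^{v'}_e|\leq1$ for all $v,v'\in U$ and each edge $e$ from
$W$ to $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
A potential $h^v$ of $\xi^v$ vanishes on $U$. This gives Statement~1 and the
nonnegativity in Statement~2. Put $S:=\{h^v>0\}\subseteq W$. The edges of $H$
leaving $W-S$ have positive length and do not run downhill. So
\[
\sum_i\gamma(W_i)\leq\sum_i\out_{\xi^v}(W_i)\leq\out_{\xi^v}(S)=\gamma(S)
\leq\gamma(W)=\sum_i\gamma(W_i),
\]
which proves Statement~2. The sets $\{h^v>\lambda\}$ are tight for $\xi^v$ and
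avoid $v'$. Applying \eqref{coarea}, and then exchanging $v$ with $v'$, we get
\[
\sum_e(dh^v_e-dh^{v'}_e)(\xi^v_e-\xi^{v'}_e)\leq0.
\]
Each term is nonnegative, and is positive if $\ell_e>0$ and
$|\xi^v_e-\xi^{v'}_e|\geq2$. Statement~3 follows.
\end{proof}

\section{Degeneration}\label{degen}

\begin{subsct}
\emph{Plumbing.}
In this section the components of $C$ are smooth. We use the standard plumbing
description of the versal deformation of $C$; see \cite[Ch.~XI, \S3]{ACG}. Let
$\mathcal O$ be the base ring of the formal versal deformation of the pointed
normalization of $C$, and choose a local coordinate $z$ at each marked point.
Gluing the two branches of each $e$ by $zz'=t_e$ gives a versal deformation of
$C$ over $\mathcal O[[t_e:e\in\Delta]]$. Each smoothing is induced by a local
homomorphism from this ring to $\CC[[s]]$.

A section of the dualizing sheaf of the smoothing is a tuple
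$(\omega_u)_{u\in\Upsilon}$. Here $\omega_u$ is an $s$-adic limit of relative
differentials on the deformation of $C_u$, with poles only at the marked
points. Write $\sum_{j\in\Z}c_{u,e,j}z^j\,dz/z$ for its expansion at the branch
of $e$. The condition on the tuple is that, for each edge $e$ with ends $u$
and $u'$,
\begin{equation}\label{glue}
c_{u,e,-j}=-t_e^j\,c_{u',e,j}\quad\text{for all }j\in\Z.
\end{equation}
The residues of each $\omega_u$ add up to zero. Differentials on the generic
fiber are obtained by inverting $s$.

Fix $v$, and plumb only the components other than $C_v$. We obtain a family
$\mathcal Y$ of possibly disconnected curves over
$\mathcal O[[t_e:e\notin\Delta_v]]$, with a marked point for each
$e\in\Delta_v$. The sections of its dualizing sheaf form a free module of rank
$\gamma(\Upsilon-v)$. Choose a basis $(\eta_k)$, and let $c_{e,j}(\eta_k)$ be
the coefficients of its expansions at the marked points. For each subset
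$I\subseteq\Delta_v\times\Z_{>0}$ with $\gamma(\Upsilon-v)$ elements, put
\begin{equation}\label{plucker}
p_{v,I}:=\det\big(c_{e,j}(\eta_k)\big)_{(e,j)\in I,\,k}\prod_{(e,j)\in I}t_e^j.
\end{equation}
For a label $\alpha$, put $I(\alpha):=\{(e,j):1\leq j\leq\alpha_e\}$ and
$p_{v,\alpha}:=p_{v,I(\alpha)}$.

Given a smoothing, the $p_{v,I}$ become the Pl\"ucker coordinates of the image
of the injective map $\eta\mapsto(t_e^jc_{e,j}(\eta))_{e\in\Delta_v,\,j>0}$
over $\CC((s))$. Let $P_v$ be the limit of this subspace at $s=0$. It consists
of vectors with finitely many nonzero entries.
\end{subsct}

\begin{lemma}\label{aspect}
The aspect at $v$ of a smoothing consists of the differentials on $C_v$ that
are regular away from the nodes, whose residues at the nodes on each connected
component of $\overline{C-C_v}$ add up to zero, and whose vector of polar
coefficients $(c_{v,e,-j})_{e\in\Delta_v,\,j>0}$ lies in $P_v$.
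\end{lemma}

\begin{proof}
Let $c$ be the number of those connected components. The space described has
dimension $g_v+(|\Delta_v|-c)+\gamma(\Upsilon-v)=g$. So it is enough to show
that it contains the aspect.

Let $\omega$ be a differential on the generic fiber with $\omega_v$ integral
over $\CC[[s]]$. The condition on the residues follows from \eqref{glue} and
the residue theorem. By \eqref{glue}, the principal parts of
$(\omega_u)_{u\neq v}$ at the marked points of $\mathcal Y$ have integral
coefficients, which tend to zero. Their residues add up to zero on each
connected component. By Riemann--Roch and Nakayama's lemma, they are the
principal parts of an $s$-adic limit $\eta'$ of integral differentials on
$\mathcal Y$ with poles at the marked points. Then
$\eta:=(\omega_u)_{u\neq v}-\eta'$ is a regular differential on the generic
fiber of $\mathcal Y$. For $j>0$ we have
$c_{v,e,-j}=-t_e^jc_{e,j}(\eta)-t_e^jc_{e,j}(\eta')$, and the last term is
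divisible by $s$. So the reduction of the polar vector lies in $P_v$.
\end{proof}

\begin{proposition}\label{generic}
Let $C$ be general. If the lengths of a smoothing admit a unique optimal flow
$\xi$ for $v$, with label $\alpha$, then $P_v$ is the coordinate subspace
indexed by $I(\alpha)$.
\end{proposition}

\begin{proof}
Take $h$ as in Lemma~\ref{duality}(2). After a base change, $h$ is integral.
Let $\omega\neq0$ be a differential on the generic fiber, $\nu_u$ its order
along $C_u$, and $m:=\min_u(\nu_u+h(u))$. Let $\theta_u$ be the reduction of
$s^{h(u)-m}\omega_u$. For an edge $e$ oriented away from $u$, \eqref{glue}
gives
\[
\ord_s\big(s^{h(u)-m}c_{u,e,j}\big)\geq dh_e-j\ell_e.
\]
So only terms with $j\geq dh_e/\ell_e$ occur in $\theta_u$. By the choice of
$h$, we get three cases.
\begin{itemize}
\item If $e$ leads down from $u$, then $\theta_u$ vanishes to order at least
$|\xi_e|$ at $e$.
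\item If $e$ leads up, then $\theta_u$ has a pole of order at most
$|\xi_e|+1$.
\item If $e$ is horizontal, then $\xi_e=0$, and the poles on its two branches
are at most simple, with opposite residues.
\end{itemize}

We claim that $\theta_u=0$ for all $u\neq v$. Fix $\lambda>0$, and put
$\Lambda:=\{h=\lambda\}$ and $S:=\{h>\lambda\}$. The residues of $\omega$ on
the edges leaving a connected component of $G[S]$ add up to zero. Those on
edges that end below level $\lambda$ have order greater than $m-\lambda$. So
the residues of the $\theta_u$, for $u\in\Lambda$, on the edges to that
component add up to zero.

Let $\Omega$ be the space of tuples of differentials on the $C_u$, for
$u\in\Lambda$, that satisfy these residue conditions and the conditions above
at the upward and horizontal edges, and are regular elsewhere. For
$\Lambda'\subseteq\Lambda$, let $\Omega(\Lambda')$ be the subspace of tuples
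supported on $\Lambda'$. Their residues range over the cycle space of the graph
obtained from $G[S\cup\Lambda']$ by collapsing each component of $G[S]$ to a
point. Let $a(\Lambda')$ be the flow entering $\Lambda'$ from above, and
$d(\Lambda')$ the flow leaving it downwards. Then
\begin{equation}\label{hall}
\dim\Omega(\Lambda')=\gamma(S\cup\Lambda')-\gamma(S)+a(\Lambda')\leq d(\Lambda'),
\end{equation}
because $\xi$ is admissible and $S$ is tight.

The space $\Omega$ does not depend on the branch points of the downward edges.
Impose the vanishing conditions at these points one at a time. Vanishing to
order $k$ at a general point of $C_u$ does not affect $\Omega(\Lambda')$ if
$u\notin\Lambda'$. Otherwise, as the characteristic is zero, it lowers the
dimension to $\max(\dim\Omega(\Lambda')-k,\ \dim\Omega(\Lambda'-u))$. So the
inequalities $\dim\Omega(\Lambda')\leq d(\Lambda')$ persist when $d(\{u\})$ is
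lowered by $k$. At the end we are left with the zero space. By
Lemma~\ref{duality}(1), only finitely many open conditions on $C$ are involved.
The claim is proved.

Thus $m=\nu_v$. So the elements of the aspect have poles of order at most
$\alpha_e+1$ at each $e\in\Delta_v$. By Lemma~\ref{aspect}, $P_v$ is contained
in the stated coordinate subspace, which has the same dimension.
\end{proof}

Restrict now to the deformations with constant components, so that
$p_{v,I}\in\CC[[t_e:e\in\Delta]]$. For $\ell\in\R_{>0}^\Delta$ give $t_e$ the
weight $\ell_e$. Let $\nu_\ell(p)$ be the least weight of a monomial of a power
series $p$, and $\ini_\ell p$ the sum of its terms of that weight.

\begin{proposition}\label{orders}
Let $C$ be general. For each $\ell\in\R_{>0}^\Delta$ and each label $\alpha$
at $v$,
\[
\nu_\ell(p_{v,\alpha})-\min_I\nu_\ell(p_{v,I})=\Phi_{v,\alpha}(\ell)-\Phi_v(\ell).
\]
\end{proposition}

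\begin{proof}
Put $\psi(\ell):=\min_I\nu_\ell(p_{v,I})$. It is a minimum of finitely many
linear forms. By continuity we may fix the lengths outside $\Delta_v$ at
general rational values, and regard everything as a function of the remaining
lengths. By \eqref{plucker} and the definition of cost, both
$\nu_\ell(p_{v,\alpha})$ and $\Phi_{v,\alpha}$ are then equal to
$\sum_{e\in\Delta_v}q(\alpha_e)\ell_e$ plus a constant.

Let $O_\alpha$ be the open set where $\alpha$ is the only optimal label. It
contains the point $\ell_e=T/(2\alpha_e+1)$ for $T\gg0$. Indeed, any other
label $\alpha'$ has the same sum as $\alpha$, and hence
\[
\sum_e\frac{q(\alpha'_e)-q(\alpha_e)}{2\alpha_e+1}
=\sum_e\frac{(\alpha'_e-\alpha_e)^2}{2(2\alpha_e+1)}>0.
\]
For a dense set of rational $\ell\in O_\alpha$ the optimal flow is unique.
Apply Proposition~\ref{generic} to the smoothing $t_e=\rho_es^{N\ell_e}$, with
$N\ell$ integral and $\rho$ very general. We get $\psi=\nu_\ell(p_{v,\alpha})$
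at these points, and hence on the closure of $O_\alpha$. So $\psi-\Phi_v$ is
constant on each of these closures. They cover the orthant, so $\psi-\Phi_v$ is
a single constant. Evaluating on $O_\alpha$, we see that the constant
$\nu_\ell(p_{v,\alpha})-\Phi_{v,\alpha}$ is the same one.
\end{proof}

\section{Two numerical lemmas}\label{numerical}

\begin{subsct}\label{setup}
\emph{Set-up.}
In this section and the next, $G$ is a weighted graph consisting of a single
block, with $n$ vertices. We assume that each vertex of valence $2$ has
positive weight, and that $g\geq\delta$. The latter means that
$P:=\sum_vg_v\geq n-1$. Call $G$ \emph{exceptional} if $n\geq3$ and either $G$
is a cycle with all weights $1$, or $G$ is a cycle with one edge doubled and
$g=\delta$.

Let $H$ be a $2$-connected graph with at least three vertices. Call it
\emph{minimal} if deleting any edge destroys $2$-connectedness. Let
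$A\subseteq H$ be a connected subgraph, $U$ its vertex set, and $W$ the set of
the remaining vertices. Let $N(A)$ be the number of edges of $H$ that are not
in $A$ and have an end in $U$. Put
\[
\beta(A):=\max_{u\in U}\big(b_1(H[W\cup\{u\}])-b_1(H[W])\big),\qquad
\theta(A):=N(A)-1-\beta(A).
\]
Call $A$ \emph{proper} if it has an edge and $A\neq H$. Then $\theta(A)\geq0$,
whereas $\theta(H)=-1$.
\end{subsct}

\begin{lemma}\label{ears}
Let $H$ be minimal and not a cycle, and let $m\geq|H|$ be an integer. There is
$x\in\R^H$ such that $x(H)=m\,b_1(H)-1$ and
\[
x(A)>m\,b_1(A)+\theta(A)\quad\text{for every proper }A.
\]
\end{lemma}

\begin{proof}
The indicator vector $c$ of the complement of a spanning tree satisfies
$c(A)\geq b_1(A)$ for every subgraph $A$, with equality for $H$. So we may
assume $m=|H|$. The graph $H$ is built from a cycle by attaching ears, that is,
paths with distinct ends. By minimality every ear has at least two edges, and
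after the first ear we have three paths, each with at least two edges, joining
two branch vertices. We use induction on the number of ears.

Suppose $H$ consists of these three paths, with $k_1,k_2,k_3$ edges. Since
$m=\sum k_i\geq6$ and $k_i\leq m-4$, there are real numbers $x_i$ with
\[
\max(k_i,3)<x_i<m-2\quad\text{and}\quad x_1+x_2+x_3=2m-1.
\]
Spread $x_i$ evenly over the $i$th path. If $b_1(A)=1$, then $\theta(A)\leq1$
and $x(A)>m+1$. If $A$ is a tree containing both branch vertices, then
$\theta(A)\leq3<x(A)$. Otherwise $\theta(A)\leq\min(2,|A|)<x(A)$; here we use
that $\beta(A)=1$ if $A$ is a single edge at a branch vertex.

Suppose now that $x$ works for $H$ and $m=|H|$. Let $H'$ be obtained by
attaching an ear with $k\geq2$ edges and ends $u,v$, and put $m':=m+k$. Let
$c_u\in\R^H$ be the indicator vector of the complement in $H$ of a spanning
tree of $H-u$, and define $c_v$ likewise. Then $c_u(A)\geq b_1(A)$ for every
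subgraph $A$, and $c_u(A)\geq b_1(A)+1$ if $A$ is connected, contains $u$ and
has an edge. Define $x'$ by
\[
x':=x+c_u+c_v+(k-2)c\ \text{ on }H,\qquad
x':=\frac{m+k-2}{k}>1\ \text{ on the ear.}
\]
Then $x'(H')=m'b_1(H')-1$. Let $A'\subseteq H'$ be proper, put $A:=A'\cap H$,
and write $\theta'$ for the function $\theta$ of $H'$.

\emph{Case 1: $A'$ does not contain the whole ear.} If $A$ has no edge, then
$A'$ is a path in the ear containing at most one of $u,v$. As $H-u$ and $H-v$
are connected, $\theta'(A')\leq1<x'(A')$. If $A$ has an edge, then $A$ is
connected and $b_1(A')=b_1(A)$. Let $j$ be the number of ends of the ear lying
in $A$. In passing from $A$ to $A'$, the number $N$ grows by at most $j$, and
$\beta$ does not drop. Hence
\[
x'(A')\geq x(A)+k\,b_1(A)+j\geq m'b_1(A)+\theta(A)+j\geq m'b_1(A')+\theta'(A').
\]
The first inequality is strict if $A'\neq A$, and the second if $A\neq H$.

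\emph{Case 2: $A'$ contains the ear.} If $A$ is connected, then it is proper,
$b_1(A')=b_1(A)+1$ and $\theta'(A')=\theta(A)$. So
\[
x'(A')\geq x(A)+k\,b_1(A)+2+(m+k-2)>m'b_1(A')+\theta'(A').
\]
Otherwise $A$ has two components and $b_1(A')=b_1(A)$. Then
$x'(A')\geq m'b_1(A')+m+k-2$, whereas $\theta'(A')\leq m-1$.

So all the inequalities hold, and are strict except possibly for $A'=H$. To
finish, transfer a small amount from an edge of the ear to an edge of $H$.
\end{proof}

Given a label $\alpha^v$ at each vertex $v$, put
\[
z_e(\alpha):=\alpha^v_e+\alpha^{v'}_e\quad
\text{for each edge $e$ with ends $v$ and $v'$.}
\]
The sum of these numbers is $Z:=\sum_v\gamma(\Upsilon-v)$, whatever the labels.

\begin{lemma}\label{target}
Preserve~{\rm\ref{setup}}. Assume that $n\geq3$ and that $G$ is not
exceptional. Let $H$ be a minimal $2$-connected spanning subgraph of $G$. Then
there is $z^*\in\R^H$, with $z^*(H)=Z$, having the following property. If
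$\ell\in\R_{\geq0}^H$ is nonzero, its set $B$ of edges of length zero is
nonempty, and each $\alpha^v$ is optimal at $\ell$, then $z(\alpha)(B)>z^*(B)$.
\end{lemma}

\begin{proof}
Let $F$ be the set of edges outside $H$, and $m:=g-|F|\geq|H|$. For $f\in F$
consider the spanning forests of $H$ with two components, one containing each
end of $f$. Let $T_f\in\R^H$ be the average of their indicator vectors. For a
connected $A\subseteq H$ with vertex set $U$, put $r_f(A):=|U|-2$ if $U$
contains both ends of $f$, and $r_f(A):=|U|-1$ otherwise. Then
$y_f(A):=r_f(A)-T_f(A)\geq0$.

\emph{Step 1: There is $x\in\R^H$ with $x(H)=m\,b_1(H)-1$ and}
\begin{equation}\label{slack}
x(A)+\sum_{f\in F}y_f(A)>m\,b_1(A)+\theta(A)\quad\text{for every proper }A.
\end{equation}
If $H$ is not a cycle, use Lemma~\ref{ears}. Suppose $H$ is a cycle. Then we
need $x(H)=P$. The right side of \eqref{slack} is at most $1$, and is $0$ if
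$A$ omits only one edge. Also, $y_f(e)\geq1/(n-1)$ for each edge $e$ not
parallel to $f$. So the constant vector $x=P/n$ works if $P>n$, or if no edge
of $H$ is parallel to all the edges of $F$.

In the remaining case, let $e_0$ be parallel to all the edges of $F$. We have
$P+|F|>n$, since otherwise $G$ would be exceptional. Put
$x_{e_0}:=1+\epsilon$, and $x_e:=(P-1-\epsilon)/(n-1)$ for $e\neq e_0$, with
$\epsilon>0$ small. Then \eqref{slack} is clear if $A$ contains $e_0$ or omits
only $e_0$. For any other $A$, its left side is
$|A|(P+|F|-1-\epsilon)/(n-1)>1$.

\emph{Step 2: The vector given by $z^*_e:=m-1-x_e+\sum_fT_f(e)$ works.}
Since $G-v$ is connected,
\begin{equation}\label{gammav}
\gamma(\Upsilon-v)=m+1-g_v-\operatorname{val}_H(v)+|F-\Delta_v|.
\end{equation}
Summing over $v$, and using $m=P+|H|-n+1$, we get $z^*(H)=Z$.

Let $A$ be a connected component of the graph formed by $B$; it is proper. It
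is enough to show that $z(\alpha)(A)>z^*(A)$. Keep the notation of
Lemma~\ref{compare}, with $\xi^v$ of label $\alpha^v$. By that lemma,
$z(\alpha)(A)=\sum_{v\in U}\gamma(\Upsilon-v)-J$, where $J$ is the sum over
$v\in U$ of the flow that $\xi^v$ carries directly from $W$ to $v$.

Let $p$ be the number of edges of $H$ between $W$ and $U$, and let $u\in U$
attain the maximum defining $\beta(A)$. For each $i$ choose $v_i\in U$ joined
to $W_i$ in $H$, taking $v_i=u$ whenever possible. Let $p_i$ be the number of
edges of $H$ from $W_i$ to $v_i$. Each $W_i$ is a union of components of
$H[W]$, so $\sum_ip_i\geq c+\beta(A)$. On the edges leaving $W_i$, compare each
$\xi^v$ with $\xi^{v_i}$. Lemma~\ref{compare} gives
\[
J\leq\gamma(W)+p-\sum_ip_i\leq\sum_{w\in W}g_w+|G[W]|-|W|+p-\beta(A).
\]
Now $\sum_{v\in U}\operatorname{val}_H(v)=2|H[U]|+p$ and
$|H[U]|+p=|A|+N(A)$. Combining these with \eqref{gammav}, we obtain
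\begin{align*}
z(\alpha)(A)&\geq m(|U|-1)-|A|-\theta(A)+\sum_fr_f(A)\\
&=z^*(A)+x(A)+\sum_fy_f(A)-m\,b_1(A)-\theta(A).
\end{align*}
We conclude by \eqref{slack}.
\end{proof}

\section{Lengths of maximal rank}\label{maxrank}

\begin{subsct}\label{brouwer}
\emph{A fixed point.}
Let $\Sigma\subseteq\R_{\geq0}^H$ be the simplex of vectors with a given
positive sum. Let $F\colon\Sigma\to\R^H$ be continuous, with coordinates adding
up to zero. \emph{Then there is $\ell\in\Sigma$ such that either $F(\ell)=0$,
or $F(\ell)(B)>0$ for every set of edges $B\neq H$ containing all edges of
length zero.} In the second case $\ell$ lies on the boundary of $\Sigma$.

Indeed, apply Brouwer's theorem to the map sending $\ell$ to the point of
$\Sigma$ nearest to $\ell-F(\ell)$. At a fixed point,
$\lambda:=\min_eF_e(\ell)$ is attained at every edge of positive length. If
$F(\ell)\neq0$, then $\lambda<0$ and $F(\ell)(B)=-\lambda(|H|-|B|)>0$.
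\end{subsct}

\begin{lemma}\label{ordinary}
In the situation of Lemma~{\rm\ref{target}}, some $\ell\in\R_{>0}^H$ has rank
at least $|H|-1$.
\end{lemma}

\begin{proof}
For $\epsilon>0$ and $\ell\in\Sigma$, give each label $\alpha$ at $v$ the mass
\[
\max\big(0,\ \epsilon-\Phi^H_{v,\alpha}(\ell)+\Phi^H_v(\ell)\big).
\]
Call a label \emph{active} if its mass is positive. Average the labels at each
vertex with these masses, and let $z^\epsilon(\ell)\in\R^H$ be the value of $z$
on the averages. Then $z^\epsilon$ is continuous, and its coordinates add up
to $Z$.

The conclusion of Lemma~\ref{target} involves finitely many strict
inequalities. So it holds for all $z'$ in a neighborhood $\mathcal N$ of $z^*$
in the hyperplane $z'(H)=Z$. Let $\ell_0\in\partial\Sigma$, with set $B_0$ of
edges of length zero. If $\ell$ is near $\ell_0$ and $\epsilon$ is small, the
active labels at $\ell$ are optimal at $\ell_0$, and $B_0$ contains the edges
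where $\ell$ vanishes. Thus $(z'-z^\epsilon(\ell))(B_0)<0$ for all
$z'\in\mathcal N$. So $\ell$ is not the point given by \ref{brouwer} for
$F=z'-z^\epsilon$. As $\partial\Sigma$ is compact, there is a compact set $K$
in the interior of $\Sigma$ such that $z^\epsilon(K)\supseteq\mathcal N$ for
all small $\epsilon$.

Cover $K$ by finitely many pieces, each lying in the closure of one chamber and
having a constant set of active labels. On such a piece, $z^\epsilon$ is a
semialgebraic function of the linear forms
$\Phi^H_{v,\alpha}-\Phi^H_{v,\alpha'}$ with $\alpha,\alpha'$ active. Since
$\dim\mathcal N=|H|-1$, on some nonempty piece these forms have rank at least
$|H|-1$. Let $\epsilon\to0$ along a sequence for which the chamber and the
active labels of this piece do not change, and for which chosen points of the
pieces converge to some $\ell\in K$. All these labels are optimal at $\ell$, so
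$\ell$ has rank at least $|H|-1$.
\end{proof}

\begin{lemma}\label{exceptional}
If $G$ is exceptional and $H$ is a spanning cycle, then some
$\ell\in\R_{>0}^H$ has rank at least $n-1$.
\end{lemma}

\begin{proof}
Unroll the cycle, numbering its vertices by $\Z$ with period $n$. Represent
$\ell\in\R_{\geq0}^H$ of total length $n$ by a nondecreasing sequence $(x_v)$
with $x_{v+n}=x_v+n$, up to translation. Call it a \emph{configuration}.

Place $g_v$ \emph{fixed sources} at each vertex $v$. If an edge is doubled, let
it join $0$ and $1$. Then $P=n-1$ and the vertices $2,\dots,n-1$ have positive
weight, so after a reflection we may assume $g_0=0$. In this case add, for each
$k\in\Z$, a \emph{mobile source}. As seen from $v$, it sits at the vertex $kn$
if $v\leq kn$, and at $kn+1$ otherwise. In all cases there are $n$ sources per
period. Number them in order by $\Z$, the mobile ones by the multiples of $n$.
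Let $y_i(v)$ be the position of source $i$ as seen from $v$, and put
\[
\Psi_v(w):=\sum_{i=w}^{w+n}\big(y_i(v)-x_v\big)\qquad(w\in\Z).
\]
We have $\Psi_v(w+1)-\Psi_v(w)\geq n$. Interpolate $\Psi_v$ linearly, and let
$p_v=p_v(x)$ be its zero. It depends continuously on $x$, and $p_{v+n}=p_v+n$.
Moreover $p_v\leq p_{v+1}$, with equality if and only if $x_v=x_{v+1}$.

\emph{Step 1: Let $K$ be a nonempty periodic set of vertices. Suppose that, for
each $v\in K$, the number $p_v$ is an integer, and the sources
$p_v,\dots,p_v+n$ sit in $K$ as seen from $v$. Then $K=\Z$.}
Indeed, $K$ contains every vertex of positive weight. This settles the case
without a doubled edge. In the other case $n-1\in K$, and
$\Psi_{n-1}(-1)<0<\Psi_{n-1}(n)$. So source $n$ is among those attached to the
vertex $n-1$, whence $n\in K$. If $g_1=0$, the symmetric argument at the vertex
$2$ gives $1\in K$.

\emph{Step 2: If $p(x)$ is strictly increasing, and is integral outside one
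class $u+n\Z$, then $\ell$ has rank at least $n-1$.}
Here $\ell>0$. A labelled flow for the sink $v$ has net outflow $g_{v'}$ at each
vertex $v'\neq v$, plus one unit at one end of the doubled edge, if there is
such an edge and it avoids $v$. So the cheapest flows with the various labels
are obtained by sending $n$ consecutive sources $w,\dots,w+n-1$ along the line
to $x_v$. Whenever $y_w(v)<x_v<y_{w+n}(v)$, replacing $w$ by $w+1$ gives the
next label, and changes the cost by $\Psi_v(w)$. Thus, if $p_v$ is an integer,
two labels are optimal, and the difference of their costs is the linear form
$\Psi_v(p_v)$.

Suppose a periodic displacement $(\dot x_v)$ annihilates these forms for all
$v\notin u+n\Z$. Then each such $\dot x_v$ is the average of $\dot x$ over the
seats of the sources $p_v,\dots,p_v+n$. If $\dot x$ were not constant, the set
of its maxima or the set of its minima would avoid $u$, contradicting Step~1.
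So the $n-1$ forms are independent.

\emph{Step 3: If $p(x)\leq p(x')$ and both are integral, then $p(x)=p(x')$.}
Translate so that $\min(x'-x)=0$, and let $K:=\{v:x'_v=x_v\}$. For $v\in K$,
with primes referring to $x'$,
\[
0=\Psi_v(p_v)\leq\Psi'_v(p_v)\leq\Psi'_v(p'_v)=0.
\]
So the sources $p_v,\dots,p_v+n$ sit in $K$. By Step~1, $x=x'$.

\emph{Step 4: There is no configuration with $p(x)$ integral and
$p_0=p_1<p_2<\dots<p_n$.}
Suppose there is one. Since $x_0=x_1$, the positions $y_i$ do not depend on
$v$. Put
\[
S_w:=\sum_{i=w}^{w+n-1}y_i=S_0+nw,\qquad M_w:=\frac{S_w+y_w+n}{n+1}.
\]
So $M_w$ is the mean of $y_w,\dots,y_{w+n}$, and $x_v=M_{p_v}$. The $M_w$
increase strictly, $M_{w+n}=M_w+n$, and direct summation gives
$\sum_{w=a}^{a+n-1}M_w=S_a+n^2/2$ for all $a\in\Z$.

There are $n-1$ distinct positions $x_v$ per period, and each carries a source.
So $y_i=M_{k(i)}$, where $k$ is nondecreasing, takes the values in one class
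$a+n\Z$ twice, omits one class $a'+n\Z$, and takes all other values once.
Choose $a<a'<a+n$, and $i$ with $k(i)=k(i+1)=a$. Then
\[
S_{i+1}=\sum_{w=a}^{a+n}M_w-M_{a'}=S_a+\frac{n^2}{2}+n-(M_{a'}-M_a).
\]
So $M_{a'}-M_a\in n^2/2+n\Z$. Since $0<M_{a'}-M_a<n$, it follows that $n$ is
odd and $M_{a'}-M_a=n/2$.

Put $\zeta_i:=y_i-i$. Then $M_w-w-\zeta_w/(n+1)$ is independent of $w$. As
$n/2$ is at distance $1/2$ from $\Z$, we get
$|\zeta_{a'}-\zeta_a|\geq(n+1)/2\geq2$. On the other hand,
$\zeta_i=k(i)-i+\zeta_{k(i)}/(n+1)$ up to a constant, and $k(i)-i$ takes only
two consecutive values. So the oscillation $o$ of $\zeta$ satisfies
$o\leq1+o/(n+1)$. Then $o<2$, a contradiction.

\emph{Step 5: Conclusion.}
For $j,m\in\Z$ define a sequence $\Gamma_j(m)$ by
\[
\Gamma_j(m)_v:=v+\Big\lceil\frac{m-v}{n}\Big\rceil-\Big\lceil\frac{j-v}{n}\Big\rceil,
\]
and interpolate linearly in $m$. From $m$ to $m+1$, only the entries with
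$v\equiv m$ modulo $n$ move, and they rise by $1$. From $j$ to $j+1$, those
with $v\equiv j$ drop by $1$. The sequence $\Gamma_j(m)$ is strictly increasing
in $v$, unless $m$ is an integer with $m\not\equiv j$. In that case its only
equalities are between the entries $m-1$ and $m$, and their translates.

Fix $j$. For each configuration choose $m\in\R$ so that $\Gamma:=\Gamma_j(m)$
and $p(x)$ have the same sum over $v=1,\dots,n$. Apply \ref{brouwer} to the
function with value $(p_{v+1}-p_v)-(\Gamma_{v+1}-\Gamma_v)$ on the edge from
$v$ to $v+1$. It is nonpositive on the edges of length zero, so it has a zero.
Thus there are $m(j)\in\R$ and a configuration with $p(x)=\Gamma_j(m(j))$.
Since $\Gamma_{j+n}(m+n)=\Gamma_j(m)$, we may take $m(j+n)=m(j)+n$.

If some $\Gamma_j(m(j))$ is strictly increasing, Step~2 finishes the proof.
Otherwise every $m(j)$ is an integer not congruent to $j$. Then
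$m(j+1)>m(j)$, for if not, $\Gamma_{j+1}(m(j+1))$ and $\Gamma_j(m(j))$ would
contradict Step~3. By periodicity $m(j+1)=m(j)+1$ for all $j$. So $m(j)\equiv1$
for some $j$, contradicting Step~4.
\end{proof}

\begin{lemma}\label{addedge}
Preserve~{\rm\ref{setup}}. Let $H\subseteq G$ be a connected spanning subgraph
and $f$ an edge outside $H$. If $\ell\in\R_{>0}^H$ has rank at least $r$, then
there is $\tau>0$ such that $(\ell,\tau)\in\R_{>0}^{H+f}$ has rank at least
$r+1$.
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be the ends of $f$. Let $\tau_u$ be the least value of $h(u')$
among the potentials $h$ on $H$ for the sink $u$, and define $\tau_{u'}$
symmetrically. We may assume $\tau:=\tau_u\geq\tau_{u'}$. By
Lemma~\ref{duality}(3), every sink has a potential with $|dh_f|\leq\tau$. So,
if $f$ is given a length $t\geq\tau$, the optimal flows on $H$ remain optimal
on $H+f$. If $t>\tau$, every optimal flow vanishes on $f$.

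We claim that $\tau>0$. If not, apply Lemma~\ref{compare} on $H+f$ to
$(\ell,0)$, with $U=\{u,u'\}$ and with flows $\xi^u,\xi^{u'}$ optimal on $H$.
The flow $\xi^u$ brings all of $\gamma(\Upsilon-u)$ to $u$ directly from $W$.
So $\gamma(W\cup\{u'\})=\gamma(W)$, and $\xi^u$ carries nothing from $W$ to
$u'$. The equality means that $g_{u'}=0$ and that each $W_i$ is joined to $u'$
by at most one edge. The same holds with $u$ and $u'$ exchanged. Thus $\xi^u$
carries $\gamma(W_i)$ to $u$ on a single edge, on which $\xi^{u'}$ vanishes.
Hence $\gamma(W_i)\leq1$ for all $i$. But then $P\leq n-2$, contrary
to~\ref{setup}.

If $0<t<\tau$, no optimal flow for $u$ vanishes on $f$. Otherwise its potential
would be a potential on $H$ with $h(u')\leq t$. Letting $t\to\tau$, we find a
label $\alpha'$ at $u$ that is optimal at $(\ell,\tau)$ and has $\alpha'_f>0$.

Let $\sigma$ be a chamber exhibiting the rank of $\ell$, and take $t$ slightly
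larger than $\tau$. Near $(\ell,t)$ we have
$\Phi^{H+f}_{v,\alpha}=\Phi^H_{v,\alpha}$ for all labels $\alpha$ optimal at
$\ell$. Choose a chamber $\sigma'$ for $H+f$ that meets $\sigma\times\R$
arbitrarily near $(\ell,t)$. As $t$ is close to $\tau$, the closure of
$\sigma'$ also contains $(\ell,\tau)$. On $\sigma'$ we have the same $r$
independent differences as on $\sigma$, and they do not involve the length of
$f$. If $\alpha$ is a label at $u$ optimal at $\ell$, the further difference
$\Phi^{H+f}_{u,\alpha'}-\Phi^{H+f}_{u,\alpha}$ vanishes at $(\ell,\tau)$ but
not at $(\ell,t)$. So it is independent of the others.
\end{proof}

\begin{proposition}\label{rank}
Preserve~{\rm\ref{setup}}. Some $\ell\in\R_{>0}^\Delta$ has rank at least
$\delta-1$.
\end{proposition}

\begin{proof}
There is a connected spanning subgraph $H$ with a length vector of rank at
least $|H|-1$. For $n=2$ take a single edge, and for $n\geq3$ use
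Lemma~\ref{ordinary} or Lemma~\ref{exceptional}. Add the other edges by
Lemma~\ref{addedge}.
\end{proof}

\section{The variety of limit canonical systems}\label{variety}

\begin{theorem}\label{main}
Let $C$ be a stable curve of genus $g$ whose dual graph has $\delta$ edges and
$b$ blocks. Assume that no block has more than $g$ edges. Then the following
two statements hold.
\begin{enumerate}
\item $\dim\V\geq\delta-b$.
\item If $b=1$ and $C$ is general, then $\dim\V=\delta-1$.
\end{enumerate}
Both hold also with $\V$ replaced by the set of limit Weierstrass divisors
on $C$.
\end{theorem}

\begin{proof}
By Lemma~\ref{upper} we need only prove Statement~1, and we may assume that $C$
is general, since $C$ lies in the closure of $M_G$.

Weight the blocks as in Lemma~\ref{blocks}. Each then satisfies~\ref{setup}.
Indeed, it has genus $g$ and at most $g$ edges. Also, a vertex of valence $2$
and weight $0$ in a block would correspond to a tree of rational curves meeting
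the rest of $C$ in two points, which stability forbids. Apply
Proposition~\ref{rank} to each block. Distinct blocks involve disjoint sets of
lengths. So, by Lemma~\ref{blocks}, we obtain $\ell\in\R_{>0}^\Delta$ of rank
at least $r:=\delta-b$. We may take $\ell$ integral, since the conditions on it
are rational, linear and homogeneous. Let $\sigma$ be the chamber, and
$\Phi_{v_i,\alpha_i}-\Phi_{v_i,\alpha'_i}$ the $r$ independent differences.

Consider the smoothings $t_e=\rho_es^{\ell_e}$ with constant components, for
general $\rho\in(\CC^*)^\Delta$. By Proposition~\ref{orders}, the Pl\"ucker
coordinates of $P_{v_i}$ indexed by $I(\alpha_i)$ and $I(\alpha'_i)$ are
nonzero. Their ratio is the value at $\rho$ of
\[
R_i:=\ini_\ell p_{v_i,\alpha_i}\big/\ini_\ell p_{v_i,\alpha'_i}.
\]
By Lemma~\ref{aspect}, $P_{v_i}$ is the image of the aspect at $v_i$ under a
fixed linear map. So it is enough to show that $R_1,\dots,R_r$ are
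algebraically independent.

Take a general $\ell'\in\sigma$ close to $\ell$. Then
$\ini_{\ell'}\ini_\ell p_{v,\alpha}=\ini_{\ell'}p_{v,\alpha}$ is a single term,
whose exponent is the gradient at $\ell'$ of the order of $p_{v,\alpha}$ as a
function of the lengths. By Proposition~\ref{orders}, the leading exponent of
$R_i$ with respect to $\ell'$ is therefore the gradient of
$\Phi_{v_i,\alpha_i}-\Phi_{v_i,\alpha'_i}$ on $\sigma$. These exponents are
linearly independent. So distinct monomials in the $R_i$ have distinct leading
exponents, and no nontrivial linear combination of them vanishes.
\end{proof}

\section{Miscellany}\label{misc}

\begin{example}
\emph{The hypothesis is sharp.}
Suppose $C$ consists of two smooth rational curves meeting at $\delta\geq3$
points. Then $g=\delta-1$, and $\V$ is a point \cite[Thm.~10.6]{EM}.

These are not the only exceptions. Let two rational curves $R$ and $R'$ meet
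at nodes $3$ and $4$, and let an elliptic curve $E$ meet $R$ at node $1$ and
$R'$ at node $2$. Then $b=1$, $\delta=4$ and $g=3$. Each $P_v$ is a line. A
generator of the dualizing sheaf of $R\cup R'$ has no zeros, so $P_E$ is the
limit of $(t_1:t_2)$, up to units. On the family deforming $E\cup R'$, the
generator is nowhere zero on $E$. On $R'$ it is $t_2$ times a differential
whose reduction has one double pole and no zeros, by \eqref{glue}. So $P_R$ is
the limit of $(t_1:t_2t_3:t_2t_4)$, and likewise $P_{R'}$ is that of
$(t_2:t_1t_3:t_1t_4)$, up to units. If $\ell_1=\ell_2$, only $P_E$ can move. If
$\ell_1>\ell_2$, only $P_R$ can, and if $\ell_1<\ell_2$, only $P_{R'}$ can.
Hence $\dim\V=2<\delta-1$.
\end{example}

\begin{example}
\emph{Pure dimension fails.}
Let $C$ be a general ring of four curves of genus $a\geq1$. Number the vertices
modulo $4$, and let the edge $e_i$, of length $\ell_i$, join $i$ and $i+1$. By
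Theorem~\ref{main}, $\dim\V=3$. We exhibit a nonempty open subset of dimension
at most $2$.

Here a label determines its flow, and at most two labels at a vertex are
optimal. For an index set $I$ at $v$, put
$w(I):=(\sum_{(e,j)\in I}j)_{e\in\Delta_v}$. Given any smoothing, consider the
convex hull of the $w(I)$ over the nonzero Pl\"ucker coordinates of $P_v$. Each
of its vertices has the form $w(I(\alpha))$ with $\alpha$ optimal. Indeed,
replace $s$ by $s^N$ and multiply $t_e$ by $s^{k_e}$ for $e\in\Delta_v$, with
$k$ general and $N\gg0$. By \eqref{plucker}, the coordinates that survive are
those minimizing $k\cdot w(I)$. The optimal flow is now unique, and was optimal
before, so Proposition~\ref{generic} applies.

Let $O\subseteq\V$ be the open set where, for both $v=0$ and $v=1$, the
coordinates of the two labels with $\alpha_{e_0}\in\{0,1\}$ are nonzero.
Consider a smoothing with limit in $O$. The points $w(I(\alpha))$ are in
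strictly convex position. So these two labels are the optimal ones, and the
convex hull is the segment joining their points. No other $w(I)$ lies on this
segment. So $P_0$ and $P_1$ each lie on a fixed line. The optimality of the
labels means that
\[
\ell_0=a(3\ell_1+2\ell_2+\ell_3)=a(\ell_1+2\ell_2+3\ell_3).
\]
For the sink $2$, take the flow vanishing on $e_0$. Pushing one unit around the
ring, in one direction or the other, changes its cost by
\[
\ell_0+(a+1)\ell_1-2a\ell_2-a\ell_3>0\quad\text{or}\quad
\ell_0-a\ell_1+(2a+1)\ell_2+(a+1)\ell_3>0.
\]
So it is the unique optimal flow, and $P_2$ is a fixed coordinate subspace. By
symmetry so is $P_3$. Hence $\dim O\leq2$. Finally, $O$ is nonempty, by
Proposition~\ref{orders} applied to $\ell=(6a,1,1,1)$.
\end{example}

\begin{example}
\emph{Cut vertices.}
Let $C$ consist of two rational curves meeting at two points, with an elliptic
tail attached to each. Then $g=3$, each block has at most two edges, and
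$\delta-b=1$. We show that $\dim\V\geq2$ for every such curve.

The curve $C$ is a limit of chains $E_1\cup E_2\cup E_3$ of elliptic curves
whose two nodes differ by a point of order $2$ on $E_2$. By Lemma~\ref{upper}
it is enough to treat such a chain. Let $t_1,t_2$ be the parameters of its
nodes, and $u\in\mathcal O$ a local equation of the torsion condition. On the
family deforming $E_2\cup E_3$, choose a basis $\eta_1,\eta_2$ such that
$\eta_1$ and $\eta_2/t_2$ reduce on $E_2$ to $dz$ and $\wp(z)\,dz$, with the
origin at the second node. At the first node their Wronskian $\wp'$ has a
simple zero. So, by \eqref{plucker}, the aspect on $E_1$ records the limit of
\[
\frac{p_{E_1,\{1,2\}}}{p_{E_1,\{1,3\}}}
=\frac{c_1u+c_2t_2+(\text{terms of higher order})}{t_1},\qquad c_1\neq0.
\]
Symmetrically, the aspect on $E_3$ records the limit of
$(c_3u+c_4t_1+\cdots)/t_2$, with $c_3\neq0$. Taking $u$, $t_1$ and $t_2$
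proportional to $s$, we can give these two limits any general pair of values.
\end{example}

\end{document}
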